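\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Injective tests for potentially $G_\delta$ sets,\\ with or without countable sections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\ptwo}{\mathrm{pot}({\bf\Pi}^{0}_{2})}
\newcommand{\pone}{\mathrm{pot}({\bf\Pi}^{0}_{1})}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\Gz}{\mathbb{G}_0}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\pt}{\medskip\noindent$\bullet$\ }
\newcommand{\itm}[1]{\par\smallskip\noindent{\rm (#1)}\ }

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
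\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} Lecomte gave an injective Hurewicz-like test for the Borel subsets of the plane that are not potentially $G_\delta$ and have countable horizontal and vertical sections. We remove the hypothesis on the sections and determine how much injectivity remains. One of the two reduction maps can always be injective, and countability of the sections in one direction makes the corresponding map injective. Making the other map injective requires continuum many tests. The positive result holds in every finite dimension $d$, where the exact number of tests needed is the number of partitions of $d$ into at least two blocks.}

\section{Introduction.}

This paper starts from the main theorem of [Le1], and does not rely on its proof. We use classical and effective descriptive set theory, for which we refer to [Ke] and [Mo]. By Hurewicz's theorem, a Borel set fails to be $G_\delta$ exactly when some continuous injection defined on $2^\omega$ pulls it back to the set of eventually null sequences. We are concerned with the analogous statement for the following notion, which is due to Louveau [Lo].

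\begin{stmt}{Definition}
Let $X_0,\dots,X_{d-1}$ be Polish spaces, and $\Gamma$ a Borel class. A subset of $\prod_{i<d}X_i$ is $\mathrm{pot}(\Gamma)$ if it is in $\Gamma$ for some product of finer Polish topologies on the $X_i$'s.
\end{stmt}

\begin{stmt}{Theorem (Lecomte [Le1], Theorem 7)}
There is a Borel set $B\subseteq\omega^\omega\times\omega^\omega$ with the following property. A Borel set $A\subseteq X\times Y$ with countable horizontal and vertical sections is not $\ptwo$ if and only if $\overline B\cap(u\times v)^{-1}(A)=B$ for some topological embeddings $u:\omega^\omega\to X$ and $v:\omega^\omega\to Y$.
\end{stmt}

Theorem 15 of [Le1] shows that no single test works if only the vertical sections are countable. Later work went in two directions. If injectivity is given up, there is a test for every Borel class and arbitrary pairs of disjoint analytic sets [Le3], and even for every Borel Wadge class in every dimension [Le4]. As for injectivity, Debs obtained it in the plane for ${\bf\Pi}^0_\xi$ with $\xi\geq3$ (see [Le4]). For ${\bf\Pi}^0_2$, Lecomte and Zamora [Le-Za] obtained it for analytic pairs whose first set is locally countable or acyclic.

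We show that half of the injectivity in Lecomte's theorem needs no hypothesis at all. Let $\Ez$ denote eventual equality of sequences. We say that $A\subseteq X\times Y$ has \emph{few paths} if, in the bipartite graph on the disjoint union of $X$ and $Y$ with edge set $A$, any two vertices are joined by only countably many finite injective paths. This holds if all the sections of $A$ are countable, and also if this graph is acyclic.

\begin{stmt}{Corollary 7}
There is a $K_\sigma$ set $B\subseteq2^\omega\times2^\omega$, with $\overline B\cap\Ez=B$, such that the following are equivalent for all Polish spaces $X,Y$ and every Borel set $A\subseteq X\times Y$.
\itm{a} $A$ is not $\ptwo$.
\itm{b} There are continuous maps $u:2^\omega\to X$ and $v:2^\omega\to Y$, at least one of them injective, such that $\overline B\cap(u\times v)^{-1}(A)=B$ and $u\times v$ is injective on $\overline B$.
\itm{c} For some compact set $K$, the set $A\cap K$ is not $\ptwo$, and either all its vertical sections or all its horizontal sections are countable.
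\par\smallskip
In {\rm (b)}, $u$ can be injective if the vertical sections of $A$ are countable, $v$ can be injective if the horizontal ones are, and both can be injective if $A$ has few paths. If all the sections of $A$ are countable, we can have in addition $B\subseteq(u\times v)^{-1}(A)\subseteq\Ez$.
\end{stmt}

The last assertion improves Lecomte's theorem under its own hypothesis. The reduction now holds everywhere off $\Ez\setminus B$, and we will see that not one point can be added to this domain.

Corollary 7 is the planar case of our main result, Theorem 6, which concerns pairs of disjoint analytic subsets of a product of $d$ spaces, for $2\leq d<\omega$. There is one test for each partition of $d$ into at least two blocks. At least one of the $d$ maps is always injective, and the $i$th map is injective as soon as the $i$th projection is countable-to-one on the first set of the pair. The number of tests, $1,4,14,51,\dots$ for $d=2,3,4,5,\dots$, cannot be lowered (Theorem 8).

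One would like to make both maps injective in the plane, at the cost of a small family of tests. Theorem 12 rules this out. Already for $K_\sigma$ sets with countable vertical sections, continuum many tests are needed to make $v$ injective, or merely countable-to-one. Moreover, for injective maps there is no antichain basis. Theorem 13 shows that for $\pone$, continuum many tests are needed even for one injective map. Together with Debs's theorem, this settles the matter for all Borel classes in the plane: the number of maps that a single test for $\mathrm{pot}({\bf\Pi}^0_\xi)$ can guarantee to be injective is
$$0\ \mbox{ if }\xi=1,\qquad 1\ \mbox{ if }\xi=2,\qquad 2\ \mbox{ if }\xi\geq3.$$

Several tools are borrowed. The $\Ana$ kernel at the beginning of the proof of Lemma 2 comes from [Le1] and [Le3]. Our tests are variants of those of [Le3] and [Le4], and the construction along finite trees follows the scheme of [K-S-T] and [Le1]. Condition (c) above has an analogue for Borel chromatic numbers in [Le-Ze]. The examples of Section 4 use maps that forget coordinates, as do those of [Le1], [Le2] and [Le-Ze]. The last of these papers finds infinitely many pairwise incompatible digraphs in this way, and [Le-Mi] excludes antichain bases for reducibility on the whole product. The main new point here is to order the coordinates by relative hyperarithmeticity, and to show that the maximal ones are never forced to collapse.

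\medskip\noindent{\bf Question.} Does the equivalence in Theorem 6 have an analogue for ${\bf\Pi}^0_\xi$ when $\xi\geq3$ and $d\geq3$? We do not treat this case.

\section{Analysis of the pairs not separable by a $\ptwo$ set.}

A \emph{pair} $(A_0,A_1)$ consists of two disjoint analytic subsets of a product $\prod_{i<d}X_i$ of Polish spaces, where $2\leq d<\omega$. It is \emph{complex} if no $\ptwo$ set contains $A_0$ and misses $A_1$. A \emph{homomorphism} from $(S_0,S_1)$ to $(A_0,A_1)$ is a product $u=\prod_{i<d}u_i$ of continuous maps such that $u[S_0]\subseteq A_0$ and $u[S_1]\subseteq A_1$.

A Borel map becomes continuous after a refinement of the Polish topology of its domain. So the target of a homomorphism is complex if its source is. Also, countably many finer Polish topologies have a common Polish refinement in which countably many given Borel sets are clopen ([Ke], Section 13). This gives the following.

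\itm{$\star$} If each $X_i$ is partitioned into countably many Borel pieces, then a complex pair has a complex trace on some product of pieces.

\medskip
We write $\cN:=\omega^\omega$, and $\pi_i$ for the $i$th projection. We say that $i$ \emph{determines} $j$ on $S$ if $x_i=y_i$ implies $x_j=y_j$ for $x,y\in S$. The coordinates $i,j$ are \emph{linked} on $S$ if each determines the other. A \emph{matching} is a subset of $\cN^2$ on which the two coordinates are linked. A $\Ana$ (resp., $\Borel$) \emph{box} is a product of $\Ana$ (resp., $\Borel$) subsets of $\cN$. We denote by $\cl(S)$ the closure of $S\subseteq\cN^d$ for the topology generated by the $\Borel$ boxes, which are clopen in it. All the sets $\cl(S)$ are closed for one product of finer Polish topologies.

Besides the separation and first reflection theorems, we use the following standard facts (see [Mo] and [H-K-L]).

\itm{F1} The set $\Omega:=\{x\in\cN^d\mid\omega_1^x=\omega_1^{\rm CK}\}$ is $\Ana$ and meets every nonempty $\Ana$ set. Its $\Ana$ subsets form a basis of clopen sets for a Polish topology. We fix a complete metric for this topology which dominates the usual distance in each coordinate. Diameters refer to this metric.

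\itm{F2} The relation $y\in\Borel(z)$ is $\Ca$ and transitive. A countable $\Ana(z)$ set consists of $\Borel(z)$ points.

\itm{F3} If $S$ is $\Ana$ and $x_i\in\Borel(x_j)$ for all $x\in S$, then $S$ is a countable union of $\Ana$ sets on which $j$ determines $i$. (Uniformize the $\Ca$ relation ``$m$ is a $\Borel(x_j)$-code of $x_i$''. The $m$th set consists of the $x\in S$ for which no $m'\neq m$ is selected.)

\begin{lem}
Let $S\subseteq\cN^d$ be $\Ana$.
\itm{a} The set $\cl(S)$ is $\Ana$, uniformly in $S$. Every $\Ana$ box meeting $\cl(S)$ meets $S$.
\itm{b} If $i$ determines $j$ on $S$, then it does so on $\cl(S)$.
\itm{c} If $\pi_i$ is injective on $S$, then $\cl(S)$ misses every $\Ana$ set disjoint from $S$.
\end{lem}

\pf (a) The first assertion follows from the usual $\Ca$ coding of the $\Borel$ sets. If a $\Ana$ box misses $S$, then separation, applied to each factor in turn, enlarges it to a $\Borel$ box missing $S$.

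\smallskip\noindent (b) Suppose that $x,x'\in\cl(S)$, $x_i=x'_i$, and that a basic clopen set $O$ contains $x_j$ but not $x'_j$. There is a $\Borel$ set $D$ containing $\pi_i[S\cap\pi_j^{-1}(O)]$ and missing $\pi_i[S\setminus\pi_j^{-1}(O)]$. The boxes $\{y\mid y_i\notin D,\ y_j\in O\}$ and $\{y\mid y_i\in D,\ y_j\notin O\}$ miss $S$. But the first contains $x$ or the second contains $x'$, which is absurd.

\smallskip\noindent (c) Let $S'$ be $\Ana$ and disjoint from $S$. By (b), $\pi_i$ is injective on $\cl(S)$, so the $\Ana$ box $\pi_i^{-1}(\pi_i[S'\cap\cl(S)])$ misses $S$. By (a) it misses $\cl(S)$. Thus $S'\cap\cl(S)=\emptyset$.\eop

A pair $(A,N)$ of $\Ana$ sets is \emph{good} if $N\neq\emptyset$ and $A\cap\cl(N')\neq\emptyset$ for every nonempty $\Ana$ set $N'\subseteq N$. In this case, for any such $N'$,

\itm{$\dagger$} $(A\cap\cl(N'),N')$ is good, and every $\Ana$ box meeting $N'$ meets $A\cap\cl(N')$.

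\medskip\noindent
The first part is clear. If a $\Borel$ box $D$ meets $N'$, then $\emptyset\neq A\cap\cl(N'\cap D)\subseteq D$. So $N'\subseteq\cl(A\cap\cl(N'))$, and Lemma 1.(a) gives the second part.

\begin{stmt}{Definition}
A good pair $(A,N)$ in $\cN^k$, $k\geq2$, is a \emph{homogeneous situation} if
\itm{a} $A\cup N\subseteq\Omega$;
\itm{b} no two distinct coordinates are linked on a nonempty $\Ana$ subset of $N$;
\itm{c} for all $i,j<k$, the relation $x_i\in\Borel(x_j)$ holds for all $x\in A$ or for no $x\in A$.
\end{stmt}

We write $i\preceq j$ in the first case of (c). This is a quasi-order on $k$, and we denote by $\equiv$ the associated equivalence relation. A coordinate $j$ is \emph{maximal} if $j\preceq i$ implies $i\equiv j$.

\begin{lem}
Let $(A_0,A_1)$ be a complex pair of $\Ana$ subsets of $\cN^d$. Then there are a partition $\{P_0,\dots,P_{k-1}\}$ of $d$, with $k\geq2$, and $\Ana$ sets $A\subseteq A_0$, $N\subseteq A_1$ such that
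\itm{a} any two coordinates in the same block are linked on $A$;
\itm{b} $(A,N)$ is a homogeneous situation in $\prod_{c<k}\cN^{P_c}$, each factor being recursively identified with $\cN$.
\end{lem}

\pf Call $S$ \emph{small} if $\cl(S)\cap A_0=\emptyset$. This property is $\Ca$ on $\Ana$. So the union of the small $\Borel$ sets is $\Ca$, and it contains every small $\Ana$ set, by reflection. Let $N$ be the part of $A_1$ outside this union. If $N$ were empty, the complement of the union of the closures of the small $\Borel$ sets would be a $\ptwo$ set separating $A_0$ from $A_1$. Thus $(A_0,N)$ is good.

\pt Replace $N$ with a nonempty $\Ana$ subset on which the number of linked pairs of coordinates is as large as possible. Put $K:=\cl(N)$ and $A:=A_0\cap K$, so that $(A,N)$ is good. Being linked on $N$ is an equivalence relation on $d$. Let $P_0,\dots,P_{k-1}$ be its classes. By Lemma 1.(b), coordinates in the same class are linked on $K$, which gives (a). If $k=1$, then $\pi_0$ is injective on $N$ and $A=\emptyset$ by Lemma 1.(c). So $k\geq2$.

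Fix $i_c\in P_c$ for $c<k$. A $\Ana$ box $\prod_{c<k}W_c$ of the new product has the same trace on $K$ as the $\Ana$ box of $\cN^d$ whose $i_c$th factor is $\{x_{i_c}\mid x\in K,\ x|P_c\in W_c\}$ for $c<k$, the other factors being $\cN$. By Lemma 1.(a), the two products therefore give the same closure to each $\Ana$ subset of $K$. Hence $(A,N)$ is good in the new product, where we work from now on. If $c\neq c'$ were linked on a nonempty $\Ana$ subset of $N$, then so would be $i_c$ and $i_{c'}$, against the choice of $N$.

\pt Let $i,j<k$, and $A':=\{x\in A\mid x_i\notin\Borel(x_j)\}$, which is $\Ana$. If $(A',N)$ is good, we replace $A$ with $A'$. Otherwise $A'\cap\cl(N')=\emptyset$ for some nonempty $\Ana$ set $N'\subseteq N$, and we replace $(A,N)$ with $(A\cap\cl(N'),N')$. We do this for each $(i,j)$ in turn. Finally we intersect both sets with $\Omega$, which preserves goodness by (F1).\eop

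Fix a homogeneous situation $(A,N)$ in $\cN^k$. We now study the copies in $A$ of a finite tree. A \emph{$k$-tree} has finitely many \emph{vertices}, each with a \emph{sort} in $k$, and a nonempty finite set $T$ of \emph{edges}. Each edge is incident to exactly one vertex of each sort, and the incidence graph is required to be a tree. Paths are taken in this graph. If $\varphi$ maps the vertices into $\cN$, then $\varphi[e]\in\cN^k$ lists the values of $\varphi$ at the vertices of $e$, by sorts.

\begin{stmt}{Definition}
Let $(A_e)_{e\in T}$ be a family of $\Ana$ subsets of $A$. A \emph{realization} is a map $\varphi$ with $\varphi[e]\in A_e$ for all $e\in T$. The family is a \emph{system} if it has a realization, and $j$ determines $i$ on each $A_e$ whenever $i\preceq j$.

We denote by $U_z$ the $\Ana$ set of values of the realizations at the vertex $z$. Two vertices $z,z'$ are \emph{identified} if $\varphi(z)=\varphi(z')$ for every realization $\varphi$. The system is \emph{reduced} if $U_z\cap U_{z'}=\emptyset$ whenever $z,z'$ are not identified.
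\end{stmt}

\begin{lem}
Let $(A_e)_{e\in T}$ be a system, $\varphi,\psi$ realizations, and $z,z'$ vertices.
\itm{a} The $A_e$'s can be shrunk to a reduced system with arbitrarily small diameters.
\itm{b} If the sorts on the path from $z$ to $z'$ are all equivalent, then $\varphi(z)=\psi(z)\Leftrightarrow\varphi(z')=\psi(z')$.
\itm{c} If $z,z'$ are identified and $y$ is a vertex on the path between them, then $\varphi(y)=\psi(y)$ implies $\varphi(z)=\psi(z)$. In particular, $\varphi(z)\in\Borel(\varphi(y))$.
\itm{d} If $z,z'$ are identified and the sort $j$ of $z$ is maximal, then all the sorts on the path between them are equivalent to $j$.
\end{lem}

\pf (a) Choose a realization $\chi$ which gives distinct values to as many pairs of vertices as possible. Replace $A_e$ with a $\Ana$ subset containing $\chi[e]$, of diameter as small as desired and less than half of any nonzero distance between values of $\chi$. In the new system, $\chi(z)\neq\chi(z')$ implies $U_z\cap U_{z'}=\emptyset$. All other pairs are then identified, by the choice of $\chi$.

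\smallskip\noindent (b) This follows from the definition of a system, one edge at a time.

\smallskip\noindent (c) We may assume that $y\notin\{z,z'\}$. Suppose that $\varphi(y)=\psi(y)$. Let $\chi$ agree with $\psi$ on the component of $z'$ in the tree with $y$ removed, and with $\varphi$ elsewhere. Then $\chi$ is a realization, so $\varphi(z)=\chi(z)=\chi(z')=\psi(z')=\psi(z)$. It follows that $\{\varphi(z)\}$ is $\Ana(\varphi(y))$, and (F2) applies.

\smallskip\noindent (d) Otherwise, starting from $z$, let $y$ be the first vertex whose sort $i$ is not equivalent to $j$. Let $y'$ be the previous vertex, of sort $i'\equiv j$. By (c) and (b), the value of a realization at $y$ determines its value at $y'$, so $\varphi(y')\in\Borel(\varphi(y))$. As $y$ and $y'$ lie on a common edge, homogeneity gives $i'\preceq i$. This contradicts the maximality of $j$.\eop

\section{The examples, and synthesis of the previous results.}

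\noindent{\bf Notation.} Fix $k\geq2$. If $s\in k^{<\omega}$, then $[s]$ is the associated basic clopen subset of $k^\omega$. For $e\in(k^n)^k$ and $t\in k^{\leq\omega}$, we put
$$et:=(e(i)t)_{i<k},\qquad e^*:=(e(i)i)_{i<k}.$$
Restrictions of tuples are taken coordinatewise. We define $T_n\subseteq(k^n)^k$ and $e_n\in T_n$ by
$$T_0:=\{(\emptyset,\dots,\emptyset)\},\qquad T_{n+1}:=\{ec\mid e\in T_n,\ c<k\}\cup\{e_n^*\}.$$
To choose $e_n$, we list $\bigcup_l(k^l)^k$ with infinite repetitions. If the $n$th term $e$ is in $T_l$ for some $l\leq n$, then $e_n:=e0^{n-l}$. Otherwise $e_n:=(0^n,\dots,0^n)$. So for each $e\in T_l$ there are infinitely many $n$ with $e_n=e0^{n-l}$.

The \emph{vertices of level $n$} are the pairs $(i,s)\in k\times k^n$, the sort of $(i,s)$ being $i$. The vertices of $e\in T_n$ are the $(i,e(i))$. Inductively, $T_n$ is a $k$-tree, since $T_{n+1}$ consists of $k$ disjoint copies of $T_n$ and one edge meeting each copy once. We put
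$$F_k:=\{\alpha\in(k^\omega)^k\mid\forall n\ \ \alpha|n\in T_n\},\qquad B_k:=\bigcup_{n\geq-1}H_n,$$
where $H_{-1}$ is the diagonal of $(k^\omega)^k$ and $H_n:=\{e_n^*\gamma\mid\gamma\in k^\omega\}$ for $n\geq0$. A point $\alpha\in F_k$ is in $B_k$ exactly when $\alpha|(n+1)=e_n^*$ for only finitely many $n$. The $H_n$'s are pairwise disjoint, and both $B_k$ and $F_k\setminus B_k$ are dense in the compact set $F_k$. Each $\pi_i$ is countable-to-one on $B_k$. Since the $T_n$'s are trees, two distinct points of $B_k$ have at most one coordinate in common.

If $P=\{P_0,\dots,P_{k-1}\}$ is a partition of $d$, with blocks ordered by their least elements, we define $b:d\to k$ by $i\in P_{b(i)}$. We denote by $B_P,F_P\subseteq(k^\omega)^d$ the images of $B_k,F_k$ under $\alpha\mapsto(\alpha_{b(i)})_{i<d}$.

A set $\Lambda\subseteq\omega\cup\{-1\}$ is \emph{rich} if $-1\in\Lambda$ and, whenever $m\in\Lambda$, $\alpha\in H_m$ and $l>m$, some $e_n$ with $n\in\Lambda$ extends $\alpha|l$. For instance, $\omega\cup\{-1\}$ is rich.

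\begin{lem}
If $\Lambda$ is rich, then $(\bigcup_{n\in\Lambda}H_n,F_k\setminus B_k)$ is complex. Moreover $(B_P,F_P\setminus B_P)$ is complex for every partition $P$ with at least two blocks.
\end{lem}

\pf Suppose that a $\ptwo$ set $Q$ separates the first pair. The finer topologies agree with the usual one on a dense $G_\delta$ set $G\subseteq k^\omega$ ([Ke], 8.38), which we may take $\Ez$-invariant. So $Q\cap G^k$ is $G_\delta$.

Let $e=\alpha|l$, with $\alpha\in H_m$, $m\in\Lambda$ and $l>m$. By richness, the union $O_e$ of the sets $[e_n(0)0]$ such that $n\in\Lambda$ and $e_n$ extends $e$ is dense in $[e(0)]$. Choose $\gamma\in G$ outside all the nowhere dense sets $[e(0)]\setminus O_e$. Put $S:=\{\alpha\in\bigcup_{n\in\Lambda}H_n\mid\alpha_0=\gamma\}$, a nonempty subset of $G^k$.

If $\alpha\in S\cap H_m$ and $l>m$, then $\gamma\in O_{\alpha|l}$. This gives $n\geq l$ and a point of $S\cap H_n$ extending $\alpha|l$. So $S$ has no isolated point, and its closure $S'$ in $G^k$ is a perfect Polish space. The set $Q\cap S'$ is a dense $G_\delta$ subset of $S'$. But it is contained in the countable set $\{\alpha\in B_k\mid\alpha_0=\gamma\}$, which is absurd.

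For the second assertion, note that the preimage of a $\ptwo$ set under $\alpha\mapsto(\alpha_{b(i)})_{i<d}$ is $\ptwo$, by taking a common refinement of the topologies.\eop

\begin{thm}
Let $(A,N)$ be a homogeneous situation in $\cN^k$, $(C_m)_{m\in\omega}$ a covering of $A$ by $\Ana$ sets, and $(M_m)_{m\in\omega}$ a sequence of $\Ana$ matchings. Then there is a homomorphism $w$ from $(B_k,F_k\setminus B_k)$ to $(A,N)$ such that
\itm{a} $w_j$ is injective for every maximal $j$, and $w$ is injective on $F_k$;
\itm{b} each $w[H_n]$ is contained in some $C_m$;
\itm{c} if all the coordinates are equivalent, then $(w_i(\gamma),w_j(\delta))\in M_m$ implies $(\gamma,\delta)\in\Ez$;
\itm{d} if $k=2$ and $A$ has few paths, then $w_0$ and $w_1$ are injective.
\end{thm}

\pf Let $J:=\{0,1\}$ under the hypothesis of (d), and let $J$ be the set of maximal coordinates otherwise. We construct $\Ana$ sets $A_e\subseteq A$ and $N_e\subseteq N$, for $e\in\bigcup_nT_n$, satisfying the following conditions.

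\itm{1} $(A_e)_{e\in T_n}$ is a reduced system. For $e\in T_n$, the set $A_e$ has diameter at most $2^{-n}$, and is contained in $\cl(N_e)$ and in some $C_m$.
\itm{2} $A_{ec}\subseteq A_e$ and $N_{ec}=N_e$.
\itm{3} $N_{e_n^*}\subseteq N_{e_n}$, and $N_{e_n^*}$ has diameter at most $2^{-n}$.
\itm{4} $U_{(j,sc)}\cap U_{(j,sc')}=\emptyset$ if $j\in J$, $s\in k^n$ and $c\neq c'$.
\itm{5} For each $c<k$ there is $i<k$ with $U_{(i,e_n(i)c)}\cap U_{(i,e_n(i)i)}=\emptyset$.
\itm{6} Suppose that all the coordinates are equivalent. Let $c\neq c'$, and let $\varphi,\psi$ be realizations of level $n$ with $\varphi(c,e_n(c))\in\pi_c[A_{e_n^*}]$ and $\psi(c',e_n(c'))\in\pi_{c'}[A_{e_n^*}]$. Then $(\varphi(z),\psi(z'))\notin M_m$ for all $m\leq n$ and all vertices $z,z'$ of level $n$.

\medskip\noindent
By (2), a realization $\varphi$ of level $n+1$ gives realizations $\varphi_c(i,s):=\varphi(i,sc)$ of level $n$. In particular, $U_{(i,sc)}\subseteq U_{(i,s)}$.

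\pt Assume that this is done. For $\gamma\in k^\omega$, the sets $A_{(\gamma|n,\dots,\gamma|n)}$ decrease to a single point $(w_i(\gamma))_{i<k}$, by (F1). The maps $w_i$ are continuous. Choose a realization $\chi_n$ of each level $n$. The distance from $\chi_n(i,\gamma|n)$ to $w_i(\gamma)$ is at most $2^{-n}$, so $\chi_n[\alpha|n]$ tends to $w(\alpha)$ for every $\alpha\in F_k$.

If $\alpha\in H_m$, then the sets $A_{\alpha|n}$, $n>m$, decrease to a point of $A$, which must be $w(\alpha)$. This also gives (b). If $\alpha\in F_k\setminus B_k$, then the sets $N_{\alpha|n}$ decrease to a point of $N$, by (2) and (3). As $\chi_n[\alpha|n]$ is in $\cl(N_{\alpha|n})$, hence in the usual closure of $N_{\alpha|n}$, this point is $w(\alpha)$. So $w$ is a homomorphism.

We have just seen that $w(e\gamma)\in A_e$ for $e\in T_n$. Thus $\varphi^\gamma(i,s):=w_i(s\gamma)$ defines a realization of each level, and $w_i(s\gamma)\in U_{(i,s)}$. By (4), $w_j$ is injective for $j\in J$. At the first level where two points of $F_k$ differ, their restrictions are of the form $ec,ec'$ or $e_nc,e_n^*$. Their images are then distinct, by (4) or (5). This proves (a) and (d).

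For (c), let $(\gamma,\delta)\notin\Ez$. Write $\gamma=sc\gamma'$ and $\delta=tc'\delta'$, with $|s|=|t|=n\geq m$ and $c\neq c'$. Since $w(e_n^*\gamma')$ and $w(e_n^*\delta')$ are in $A_{e_n^*}$, Condition (6) applies to $\varphi^{c\gamma'}$, $\varphi^{c'\delta'}$, $z=(i,s)$ and $z'=(j,t)$. It gives $(w_i(\gamma),w_j(\delta))\notin M_m$.

\pt We turn to the construction. At level $0$ we put $N_e:=N$, and choose $A_e\subseteq A\cap\cl(N)$ by (F3) and Lemma 3.(a). Assume that level $n$ is constructed, and put $e:=e_n$. The $\Ana$ box $W:=\prod_{c<k}U_{(c,e(c))}$ meets $A_e\subseteq\cl(N_e)$, so it meets $N_e$. We shrink $W$ finitely many times, keeping it a $\Ana$ box which meets $N_e$.

Given $c\neq c'$ and a $\Ana$ matching $M$, we can make $W_c\times W_{c'}$ miss $M$. Indeed, $c$ and $c'$ are linked on $S:=\{x\mid(x_c,x_{c'})\in M\}$, and thus on $\cl(S)$. By Condition (b) of a homogeneous situation, $N_e\cap W\not\subseteq\cl(S)$. So some $\Borel$ box meets $N_e\cap W$ and misses $S$, and we intersect $W$ with it. In this way we ensure the following.

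\itm{i} If $c\neq c'$ and $c\equiv c'$, then $W_c\times W_{c'}$ misses the matching $\{(x_c,x_{c'})\mid x\in A_e\}$.
\itm{ii} If all the coordinates are equivalent, $c\neq c'$, $m\leq n$ and $z,z'$ are vertices of level $n$, then $W_c\times W_{c'}$ misses
$$\big\{\big(\varphi(c,e(c)),\psi(c',e(c'))\big)\mid\varphi,\psi\mbox{ are realizations of level }n,\ (\varphi(z),\psi(z'))\in M_m\big\},$$
which is a matching by Lemma 3.(b).

\medskip\noindent
If there is only one maximal coordinate $c$, then $i\preceq c$ for all $i$. So $\pi_c$ is injective on $A_e$, and $\cl(A_e)$ misses $N$ by Lemma 1.(c). We can therefore also ensure the following.

\itm{iii} If there is only one maximal coordinate, then $W$ misses $A_e$.

\medskip
Choose a nonempty $\Ana$ set $N_{e^*}\subseteq N_e\cap W$ of diameter at most $2^{-n}$. By ($\dagger$) and (F3), there is a nonempty $\Ana$ set $A_{e^*}\subseteq A\cap\cl(N_{e^*})\cap W$, contained in some $C_m$, on which $j$ determines $i$ whenever $i\preceq j$. For $e'\in T_n$ and $c<k$, put $A_{e'c}:=A_{e'}$ and $N_{e'c}:=N_{e'}$.

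This is a system. Indeed, if $x\in A_{e^*}$, then $x_c\in U_{(c,e(c))}$, so we can use on the $c$th copy of $T_n$ a realization taking the value $x_c$ at $(c,e(c))$. We shrink this system by Lemma 3.(a). Then (1), (2), (3) and (6) hold. As the system is now reduced, (4) and (5) only say that certain vertices are not identified.

\pt We check (4) for a maximal $j$. Suppose that $(j,sc)$ and $(j,sc')$ are identified, with $c\neq c'$. The path between them goes through the $c$th copy of $T_n$ to $(c,e(c)c)$, crosses $e^*$ to $(c',e(c')c')$, and ends in the $c'$th copy. By Lemma 3.(d), all its sorts are equivalent to $j$. In particular $c\equiv c'$.

Let $\varphi$ be a realization of level $n+1$. We have $\varphi_c(j,s)=\varphi_{c'}(j,s)$. So $\varphi_c$ and $\varphi_{c'}$ agree at $(c',e(c'))$, by Lemma 3.(b) at level $n$. Hence $\varphi[e^*]\in W$ and $\varphi_c[e]\in A_e$ have the same $c$th and $c'$th coordinates. This contradicts (i).

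Condition (5) for $c$ follows if some $j\neq c$ is maximal. Otherwise (iii) applies, so $\varphi[e^*]\neq\varphi[ec]$, and (5) follows again.

\pt It remains to check (4) when $k=2$, $A$ has few paths, and one coordinate is not maximal. By symmetry, say that $1\preceq0$ and $0\not\preceq1$. Suppose that $z:=(1,s0)$ and $z':=(1,s1)$ are identified, where $s\in2^n$ is chosen to make the path between them as short as possible. Fix a realization $\varphi$ of level $n+1$. Any other two vertices of the same sort on this path have distinct values. This follows from minimality, from (4) for $j=0$, and from (4) at the previous levels.

The path contains $y:=(1,e(1)1)$. We have $y\neq z$, and also $y\neq z'$ by (5) for $c=0$. So $\varphi$ sends the part of the path from $y$ to $z$ to an injective path of $A$, from $\varphi(y)$ to $\varphi(z)$. The set of such paths is countable and $\Ana(\varphi(y),\varphi(z))$, and $\varphi(z)\in\Borel(\varphi(y))$ by Lemma 3.(c). By (F2), the neighbour of $\varphi(y)$ on this path is $\Borel(\varphi(y))$. Thus $0\preceq1$, which is absurd.\eop

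We can now prove the main result.

\begin{thm}
Let $2\leq d<\omega$, let $X_0,\dots,X_{d-1}$ be Polish spaces, and let $A_0,A_1$ be disjoint analytic subsets of $\prod_{i<d}X_i$. The following are equivalent.
\itm{a} $A_0$ is not separable from $A_1$ by a $\ptwo$ set.
\itm{b} There are a partition $P$ of $d$ into at least two blocks and a homomorphism $u$ from $(B_P,F_P\setminus B_P)$ to $(A_0,A_1)$ such that some $u_i$ is injective and $u$ is injective on $F_P$.
\par\smallskip
In {\rm (b)}, we can moreover have all of the following.
\itm{i} $u_i$ is injective for every $i$ such that $\pi_i$ is countable-to-one on $A_0$.
\itm{ii} If every $\pi_i$ is countable-to-one on $A_0$, then $u(\alpha)\in A_0$ implies $(\alpha_i,\alpha_j)\in\Ez$ for all $i,j<d$.
\itm{iii} If $d=2$ and $A_0$ has few paths, then $u_0$ and $u_1$ are injective.
\itm{iv} If $d=2$, then each $u[H_n]$ lies in one member of a given countable covering of $A_0$ by analytic sets.
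\end{thm}

\pf By Lemma 4, (b) implies (a). Assume (a). Every Polish space is a continuous bijective image of a closed subset of $\cN$ ([Ke], 7.9), so we may assume that each $X_i$ is such a closed set. The pair is still complex in $\cN^d$. By relativization, we may assume that $A_0$, $A_1$ and the members of the covering are $\Ana$.

Lemma 2 gives $P$ and $(A,N)$. Theorem 5, with matchings to be specified, gives maps $w_c:k^\omega\to\cN^{P_c}$. Let $u_i(\gamma)$ be the $i$th coordinate of $w_{b(i)}(\gamma)$. As $B_k$ contains the diagonal, every value of $w_c$ is of the form $x|P_c$ with $x\in A$. Hence $u_i$ takes its values in $X_i$, and by Lemma 2.(a) it is injective if $w_{b(i)}$ is. There is at least one maximal coordinate, so we get (b).

If $\pi_i$ is countable-to-one on $A_0$, then $x\in\Borel(x_i)$ for all $x\in A_0$, by (F2). So $c\preceq b(i)$ for all $c<k$, which gives (i). If $d=2$, then the blocks are singletons, and (iii), (iv) are parts (d), (b) of Theorem 5.

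Under the hypothesis of (ii), all the coordinates are equivalent. By (F3), $A_0$ is a union of $\Ana$ sets $D_m$, $m\in\omega$, on which all the projections are injective. We apply Theorem 5 with the countably many matchings
$$M_{m,i,j}:=\{(x|P_{b(i)},y|P_{b(j)})\mid x,y\in A\mbox{ and }\exists z\in D_m\ \ (z_i,z_j)=(x_i,y_j)\}.$$
If $u(\alpha)\in D_m$, then $(w_{b(i)}(\alpha_i),w_{b(j)}(\alpha_j))\in M_{m,i,j}$, so $(\alpha_i,\alpha_j)\in\Ez$.\eop

\begin{cor}
The set $B:=B_2$ has the properties stated in the introduction.
\end{cor}

\pf We have $\overline B=F_2$ and $F_2\cap\Ez=B$. Theorem 6, applied to $(A,\neg A)$, gives the equivalence of (a) and (b), and the additional assertions. If (b) holds, put $K:=(u\times v)[\overline B]$. Then $A\cap K=(u\times v)[B]$ is not $\ptwo$, by Lemma 4. It has countable vertical sections if $u$ is injective, and countable horizontal sections if $v$ is. Finally, (c) implies (a) since $K$ is closed.\eop

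\noindent{\bf Remarks.} (1) To recover Theorem 7 of [Le1] in its original form, restrict $B$, $u$ and $v$ to the sequences that are not eventually constant. They form a copy of $\omega^\omega$, inside which the set $G$ of Lemma 4 can be chosen.

\smallskip\noindent (2) For sets with countable sections and injective $u,v$, nothing can be prescribed at any $(\alpha,\beta)\in\Ez\setminus B$. Indeed, since the $T_n$'s are trees, the bipartite graph of $B$ is acyclic and joins $\alpha$ to $\beta$ by a path of length at least three. Suppose that $u\times v$ sends $B$ into $A$. Then $(u(\alpha),v(\beta))\in A$ if $A=\Ez$, and $(u(\alpha),v(\beta))\notin A$ if $A=B$. Neither of these two sets is $\ptwo$.

\section{Limits of the main result.}

We first show that the number of tests in Theorem 6 is the least possible, even for Borel sets on which all the projections are countable-to-one.

\begin{thm}
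Let $P,Q$ be partitions of $d$ into at least two blocks. Suppose that a complex pair has a homomorphism to $(B_P,\neg B_P)$ and one to $(B_Q,\neg B_Q)$, each with at least one injective component. Then $P=Q$.
\end{thm}

\pf Let $u,u'$ be these homomorphisms, with $u_a$ and $u'_{a'}$ injective. The image $(S_0,S_1)$ of the pair under $\prod_{i<d}(u_i,u'_i)$ is complex. Each factor is now a product of two Cantor spaces, with projections $p_i$ and $q_i$. The products $p$ and $q$ of these projections send $S_0$ into $B_P$ and $B_Q$. Moreover $p_a$ is injective on $\pi_a[S_0]$, and $q_{a'}$ is injective on $\pi_{a'}[S_0]$.

For $x\in S_0$, the value $p_i(x_i)$ leaves countably many possibilities for $p(x)$, hence for $x_a$, hence for $q(x)$, hence for $x$. The same holds for $q_i(x_i)$. So the analytic set $\pi_i[S_0]$ has countable sections in both directions. It is therefore covered by countably many Borel sets on which $p_i$ and $q_i$ are injective ([Ke], 35.13 and 18.10). By ($\star$), we may assume that $p_i$ and $q_i$ are injective on $\pi_i[S_0]$, for each $i$.

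Fix $i<d$. By Lemma 1.(c), relativized, $\pi_i$ is not injective on $S_0$. Take $x\neq y$ in $S_0$ with $x_i=y_i$. Then $p(x),p(y)$ are distinct points of $B_P$ which agree exactly where $x,y$ do. So $\{j\mid x_j=y_j\}$ is the block of $i$ in $P$. In the same way, it is the block of $i$ in $Q$.\eop

We now return to the plane, and study the injectivity of the second map.

\medskip\noindent{\bf Notation.} Let $I$ be the set of nonempty finite sets $\sigma\subseteq\omega$ with $|\sigma|\leq\min\sigma+2$, and let $Z:=2^I$, a Cantor space. For $n\in\omega$, fix an injection $\rho_n$ from $\{\sigma\in I\mid\min\sigma>n\}$ into the infinite set $\{\sigma\in I\mid\min\sigma=n,\ |\sigma|\geq2\}$. We define $g_n:Z\to Z$ by
$$g_n(y)(\sigma):=\begin{cases}
y(\sigma)&\mbox{if }\min\sigma<n,\\
1-y(\sigma)&\mbox{if }\sigma=\{n\},\\
y(\sigma\setminus\{n\})&\mbox{if }\min\sigma=n\mbox{ and }|\sigma|\geq2,\\
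y(\rho_n(\sigma))&\mbox{if }\min\sigma>n.
\end{cases}$$
Distinct coordinates of $g_n(y)$ are read from distinct coordinates of $y$, so $g_n$ is continuous and open. The sequence $(g_n)$ tends uniformly to the identity.

If $s=\{n_1<\dots<n_r\}$, we put $g_s:=g_{n_r}\circ\dots\circ g_{n_1}$, with $g_\emptyset$ the identity. If $\cL$ is a set of finite subsets of $\omega$, we put
$$R_\cL:=\bigcup_{s\in\cL}\Gr(g_s),\qquad D(\cL):=\{\min(s\triangle t)\mid s,t\in\cL,\ s\neq t\}.$$

\begin{lem}
Let $y\in Z$.
\itm{a} If $s\neq t$, then $g_s(y)$ and $g_t(y)$ differ at the coordinate $\{\min(s\triangle t)\}$.
\itm{b} Let $t_0,\dots,t_q$ be nonempty finite sets with minima $n_0<\dots<n_q$. Then
$$g_{t_0}\cdots g_{t_{q-1}}g_{t_q}(y)=g_{t_0}\cdots g_{t_{q-1}}(y)\ \Leftrightarrow\ q\geq n_0+2.$$
\end{lem}

\pf (a) Let $n:=\min(s\triangle t)$. The two compositions begin with the same maps $g_l$, $l<n$. Exactly one of them then applies $g_n$, which flips the coordinate $\{n\}$. The later maps leave this coordinate unchanged.

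\smallskip\noindent (b) Let $\delta(x,x')\subseteq I$ be the set of coordinates where $x,x'\in Z$ differ. Suppose that every member of $\delta(x,x')$ has minimum greater than $n:=\min t$. Then
$$\delta(g_t(x),g_t(x'))=I\cap\{\{n\}\cup\sigma\mid\sigma\in\delta(x,x')\}.$$
Indeed, this is clear for $g_n$, and a map $g_l$ with $l>n$ does not alter a set of differences whose members all have minimum $n$.

Now $\delta(g_{t_q}(y),y)$ contains $\{n_q\}$, and its members have minimum at least $n_q$. Apply the formula to $t_{q-1},\dots,t_0$ in turn. The members of the final set of differences have minimum $n_0$ and at least $q+1$ elements if $q\geq1$. So this set is empty if $q+1>n_0+2$. Otherwise it contains $\{n_0,\dots,n_q\}$.\eop

Thus $\min t_0$ can be read off from equalities between points. This is what makes it an invariant for injective maps.

\begin{lem}
Let $f,f':2^\omega\to Z$ have the same fibres, and let $M,M'\subseteq\omega$. Suppose that for every nonempty open set $O\subseteq2^\omega$ and every $m\in\omega$ there are a nonempty open set $O'\subseteq O$, a map $p:O'\to O$ and nonempty finite sets $t,t'$ such that
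$$\min t\in M\setminus m,\quad\min t'\in M'\setminus m,\quad\mbox{and}\quad fp=g_tf,\ \ f'p=g_{t'}f'\ \mbox{ on }O'.$$
Then $M\cap M'$ is infinite.
\end{lem}

\pf Starting from $O_0:=2^\omega$, we get open sets $O_{i+1}\subseteq O_i$, maps $p_i:O_{i+1}\to O_i$ and sets $t_i,t'_i$ as in the hypothesis. We can make $(\min t_i)$ and $(\min t'_i)$ strictly increasing, with $\min t_0$ as large as we wish.

Let $q\in\omega$ and $\gamma\in O_{q+1}$. By Lemma 9.(b), the points $p_0\cdots p_q(\gamma)$ and $p_0\cdots p_{q-1}(\gamma)$ have the same image under $f$ exactly when $q\geq\min t_0+2$. They have the same image under $f'$ exactly when $q\geq\min t'_0+2$. Hence $\min t_0=\min t'_0\in M\cap M'$.\eop

\begin{lem}
Suppose that a complex pair $(S_0,S_1)$ has homomorphisms $u\times v$ to $(R_\cL,\neg R_\cL)$ and $u'\times v'$ to $(R_{\cL'},\neg R_{\cL'})$, where $v$ and $v'$ are countable-to-one. Then $D(\cL)\cap D(\cL')$ is infinite.
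\end{lem}

\pf By the Lusin--Novikov theorem and ($\star$), we may assume that $v$ and $v'$ are injective on $\pi_1[S_0]$. Theorem 6.(iv) gives a homomorphism $a_0\times a_1$ from $(B_2,F_2\setminus B_2)$ to $(S_0,S_1)$, and sets $s_n\in\cL$, $s'_n\in\cL'$, such that the composite homomorphisms $h,h'$ send $H_n$ into $\Gr(g_{s_n})$ and $\Gr(g_{s'_n})$ respectively. The maps $f:=va_1$ and $f':=v'a_1$ have the same fibres, since $a_1$ takes its values in $\pi_1[S_0]$. We check the hypothesis of Lemma 10 for $D(\cL)$ and $D(\cL')$.

Let $O$ and $m$ be given. We may assume that $s_{-1}\cup s'_{-1}\subseteq m$, that $O=[r]$, and that the coordinates $\{l\}$, $l<m$, of $f$ and $f'$ are constant on $O$. The set
$$\{\alpha\in F_2\cap O^2\mid h(\alpha)\notin\Gr(g_{s_{-1}})\mbox{ and }h'(\alpha)\notin\Gr(g_{s'_{-1}})\}$$
is open in $F_2$, and contains the nonempty set $(F_2\setminus B_2)\cap O^2$. So it meets some $H_n$. Then $s_n\neq s_{-1}$, $s'_n\neq s'_{-1}$ and $n\geq|r|$. Thus $H_n$ is the graph of a map $p$ from a nonempty open set $O'\subseteq O$ into $O$.

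For $\gamma\in O'$, we have $f(p(\gamma))=g_{s_n}(ua_0(\gamma))$ and $f(\gamma)=g_{s_{-1}}(ua_0(\gamma))$. By Lemma 9.(a), $\min(s_n\triangle s_{-1})\geq m$. So $s_n=s_{-1}\cup t$ with $\min t\in D(\cL)\setminus m$, and $fp=g_tf$ on $O'$. The same argument applies to $f'$.\eop

We write $S\sqsubseteq S'$ if there is a homomorphism with injective components from the pair $S$ to the pair $S'$. A \emph{basis} for a class of pairs is a subclass which has a member below each pair of the class.

\begin{thm}
{\rm (a)} There are continuum many $K_\sigma$ sets $R\subseteq Z^2$, with countable vertical sections and not $\ptwo$, such that any complex pair has a homomorphism with countable-to-one second component to at most one of the pairs $(R,\neg R)$.
\itm{b} Consider the class of complex pairs in dimension two, or the subclass of those whose first set has countable vertical sections. Every $\sqsubseteq$-basis for it has size at least $2^{\aleph_0}$, and no $\sqsubseteq$-basis is an antichain.
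\end{thm}

\pf (a) For an infinite $M\subseteq\omega$, let $R^M:=R_\cL$, where $\cL$ is the set of finite subsets of $M$. Then $D(\cL)=M$, and $R^M$ is $K_\sigma$ with countable vertical sections.

Suppose that $R^M$ is $\ptwo$. Then $R^M\cap G^2$ is $G_\delta$ for some dense $G_\delta$ set $G\subseteq Z$. As the $g_s$'s are continuous and open, there is $y$ with $g_s(y)\in G$ for all $s$. The section of $R^M$ at $y$ is then a nonempty countable $G_\delta$ set. But it has no isolated point, since $g_s(y)\neq g_{s\cup\{n\}}(y)\to g_s(y)$ as $n\in M$ tends to infinity. This is absurd.

It remains to let $M$ range over an almost disjoint family of size continuum, and to apply Lemma 11.

\smallskip\noindent (b) The size of a basis is given by (a). The members of an antichain basis are minimal in the class. So it suffices to show that no complex pair $S=(S_0,S_1)\sqsubseteq(R^\omega,\neg R^\omega)$ is minimal. Let $u\times v$ witness this inequality. By Theorem 6, there is a homomorphism $a=a_0\times a_1$ from $(B_2,F_2\setminus B_2)$ to $S$, injective on $F_2$, such that $(u\times v)a$ sends each $H_n$ into a single graph $\Gr(g_{s_n})$.

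\pt For $n\geq0$, define $n^-$ by $e_n0^\infty\in H_{n^-}$. The points $e_n0^\infty$ and $e_n^*0^\infty$ have the same first coordinate and distinct images, so $s_n\neq s_{n^-}$. Their second coordinates agree below $n$. By Lemma 9.(a) and the uniform continuity of $va_1$, the integer $l_n:=\min(s_n\triangle s_{n^-})$ tends to infinity.

We build two rich sets $\Lambda_0,\Lambda_1$, starting from $\{-1\}$ and adding one integer at a time. A task consists of $\varepsilon<2$, an index $m$ already in $\Lambda_\varepsilon$, and a tuple $e=\alpha|l$ with $\alpha\in H_m$ and $l>m$. To perform it, we add to $\Lambda_\varepsilon$ some $n$ with $e_n=e0^{n-l}$, so that $n^-=m$. We take $n$ so large that $l_n$ exceeds every element of $s_{m'}$, for every index $m'$ already in $\Lambda_0\cup\Lambda_1$. There are countably many tasks, so we can perform all of them.

Each new set $s_n$ is obtained from $s_{n^-}$ by adding elements above all those used before, the least one being $l_n$. So the integers $l_n$ of the chosen indices are pairwise distinct. By induction on the construction, $\cL_\varepsilon:=\{s_n\mid n\in\Lambda_\varepsilon\}$ satisfies $D(\cL_\varepsilon)\subseteq\{l_n\mid n\in\Lambda_\varepsilon,\ n\geq0\}$. Thus $D(\cL_0)\cap D(\cL_1)=\emptyset$.

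\pt By Lemma 4, the pairs $S^\varepsilon:=(a[\bigcup_{n\in\Lambda_\varepsilon}H_n],S_1)$ are complex. They belong to the class, and are below both $S$ and $(R_{\cL_\varepsilon},\neg R_{\cL_\varepsilon})$. If $S$ were minimal, it would be below $S^0$ and $S^1$, which contradicts Lemma 11.\eop

Finally, the same maps show that Corollary 7 has no analogue for $\pone$. Recall that $\Gz:=\{(r_n0\gamma,r_n1\gamma)\mid n\in\omega,\ \gamma\in2^\omega\}$, where $r_n\in2^n$ and every finite binary sequence is extended by some $r_n$. We use the following theorem (see [Le2], and the introduction of [Le5] for this formulation). If a pair in dimension two is not separable by a $\pone$ set, then there is a homomorphism to it from $(\Gz,\Delta)$, where $\Delta$ is the diagonal of $2^\omega$.

\begin{thm}
There are continuum many $K_\sigma$ sets $R\subseteq Z^2$, with countable vertical sections and not $\pone$, such that any pair not separable by a $\pone$ set has a homomorphism with an injective component to at most two of the pairs $(R,\neg R)$.
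\end{thm}

\pf For an infinite $M\subseteq\omega$, put $R^M_1:=\bigcup_{n\in M}\Gr(g_n)$. Given a dense $G_\delta$ set $G\subseteq Z$, pick $y\in G\cap\bigcap_ng_n^{-1}(G)$. The points $(y,g_n(y))$ tend to $(y,y)\notin R^M_1$, so $R^M_1\cap G^2$ is not closed in $G^2$. Thus $R^M_1$ is not $\pone$.

Let $M$ range over an almost disjoint family of size continuum. If a pair served three members, then it would have homomorphisms for some $M\neq M'$ which are injective on the same side. Compose them with a homomorphism from $(\Gz,\Delta)$. Since $\Delta\subseteq\overline{\Gz}$ and $\overline{R^M_1}\setminus R^M_1$ is contained in the diagonal, the composites have the form $f\times f$ and $f'\times f'$. By the injectivity assumption, $f$ and $f'$ have the same fibres.

Given $O$ and $m$, shrink $O$ so that the coordinates $\{l\}$, $l<m$, of $f$ and $f'$ are constant on it. The set $\Gz$ contains the graph of a continuous map $p$ from a nonempty open subset of $O$ into $O$. By Baire's theorem, there are $n\in M$ and $n'\in M'$ such that $fp=g_nf$ and $f'p=g_{n'}f'$ on a smaller nonempty open set. Necessarily $n,n'\geq m$. By Lemma 10, $M\cap M'$ is infinite, which is absurd.\eop

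\section{References.}

\noindent [H-K-L]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, {\it A Glimm-Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903--928

\noindent [Ke]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44

\noindent [Le1]\ \ D. Lecomte, {\it Complexit\'e des bor\'eliens \`a coupes d\'enombrables}, Fund. Math. 165 (2000), 139--174

\noindent [Le2]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane}, Topology Appl. 154 (2007), 241--262

\noindent [Le3]\ \ D. Lecomte, {\it How can we recognize potentially ${\bf\Pi}^0_\xi$ subsets of the plane?}, J. Math. Log. 9 (2009), 39--62

\noindent [Le4]\ \ D. Lecomte, {\it Potential Wadge classes}, Mem. Amer. Math. Soc. 221 (2013), arXiv:1002.1455

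\noindent [Le5]\ \ D. Lecomte, {\it Acyclicity and reduction}, arXiv:1607.04010

\noindent [Le-Mi]\ \ D. Lecomte and B. D. Miller, {\it Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number}, J. Math. Log. 8 (2008), 121--162

\noindent [Le-Za]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity in the plane}, arXiv:1507.05015

\noindent [Le-Ze]\ \ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism}, arXiv:1811.04738

\noindent [Lo]\ \ A. Louveau, {\it Ensembles analytiques et bor\'eliens dans les espaces produits}, Ast\'erisque 78 (1980)

\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive Set Theory}, North-Holland, 1980

\end{document}
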